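\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\saw}[1]{(\!(#1)\!)}

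\title[Signatures and triangulation complexity]{Signatures and the triangulation complexity \\ of elliptic and sol 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackenby and Purcell determined the triangulation complexity of elliptic and sol 3-manifolds up to a universal factor. We give a short proof of their theorem, with explicit lower bounds, by applying the $G$-signature theorem to a 4-manifold built from a triangulation.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

For a compact 3-manifold $M$, let $\Delta(M)$ be its \emph{triangulation complexity}, the least number of tetrahedra needed to triangulate it. (A triangulation here consists of tetrahedra with faces glued in pairs by affine maps, and need not be a simplicial complex.) Even for lens spaces, this number is hard to bound from below. Matveev \cite{Matveev} and Jaco and Rubinstein \cite{JR} conjectured a formula for it in terms of continued fractions. The formula has been verified for special families by Jaco, Rubinstein and Tillmann \cite{JRT1,JRT2} and by Hobkirk and Spreer \cite{HS}. Lackenby and Purcell \cite{LP} showed that it is always correct up to a universal factor, and they obtained similar estimates for the other elliptic manifolds and for sol manifolds. The purpose of this paper is to give a much shorter proof of their results, which we now state with the constants that our argument provides.

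\begin{theorem}\label{Thm:Lens}
Suppose that $0<q<p$ are coprime and that $p/q=[a_0,\dots,a_n]$, with all $a_i>0$. Then
\[ \frac{1}{400}\sum_{i=0}^n a_i \leq \Delta(L(p,q)) \leq \sum_{i=0}^n a_i. \]
\end{theorem}

The elliptic manifolds that are not lens spaces are prism manifolds or Platonic manifolds \cite{Scott}. Let $Q$ be the orientable $I$-bundle over the Klein bottle. Then $H_1(\partial Q)$ has a basis $\tilde\lambda,\tilde\mu$, where $\tilde\lambda$ covers a one-sided simple closed curve on the Klein bottle and $\tilde\mu$ covers a two-sided non-separating one. Dehn filling $Q$ along $p\tilde\lambda+q\tilde\mu$ gives the \emph{prism manifold} $P(p,q)$. The signs of $p$ and $q$ do not affect this manifold, so we take both to be positive.

\begin{theorem}\label{Thm:Prism}
There is a universal constant $K$ with the following property. If $p,q>0$ are coprime and $p/q=[a_0,\dots,a_n]$, with $a_i>0$ for $i>0$, then
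\[ \frac{1}{400}\sum_{i=0}^n a_i \leq \Delta(P(p,q)) \leq K\sum_{i=0}^n a_i. \]
\end{theorem}

An elliptic manifold is \emph{Platonic} if it is Seifert fibred over a sphere with cone points of orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

\begin{theorem}\label{Thm:Platonic}
There is a universal constant $K'$ such that every Platonic manifold $M$ with Euler number $e$ satisfies $|e|/400\leq\Delta(M)\leq K'|e|$.
\end{theorem}

As in \cite{LP}, a \emph{sol manifold} means a torus bundle $M_A$ over the circle whose monodromy $A\in\SL(2,\ZZ)$ has $|\tr A|>2$. Write $\overline A$ for the image of $A$ in $\PSL(2,\ZZ)=\ZZ_2*\ZZ_3$. Let $\ell(\overline A)$ be its cyclically reduced length in this free product, where each non-trivial element of a factor counts as one letter.

\begin{theorem}\label{Thm:Sol}
Every sol manifold $M_A$ satisfies
\[ \ell(\overline A)/800\leq\Delta(M_A)\leq \ell(\overline A)/2+6. \]
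\end{theorem}

This can also be expressed using continued fractions. We do so in Corollary~\ref{Cor:SolCF}, which corrects the corresponding statement in \cite{LP}.

The last result concerns products. For 1-vertex triangulations $\calT_0$ and $\calT_1$ of the torus, let $d(\calT_0,\calT_1)$ be the least number of 2-2 Pachner moves relating them up to isotopy. Let $\Delta(\calT_0,\calT_1)$ be the least number of tetrahedra in a triangulation of $T^2\times[0,1]$ that restricts to $\calT_i$ on $T^2\times\{i\}$.

\begin{theorem}\label{Thm:Product}
Any two 1-vertex triangulations $\calT_0$ and $\calT_1$ of the torus satisfy
\[ d(\calT_0,\calT_1)/2800\leq\Delta(\calT_0,\calT_1)\leq d(\calT_0,\calT_1)+6. \]
\end{theorem}

The upper bounds all come from the usual layered triangulations, and we obtain them in the same way as \cite{LP}. The difficulty lies in the lower bounds. Lackenby and Purcell begin with Theorem~\ref{Thm:Product}. They derive it from its higher genus analogue, proved in \cite{LPFibred}, using normal surfaces and the work of Masur, Mosher and Schleimer on train tracks \cite{MMS}. To reach lens spaces, they also need the theorem of Lackenby and Schleimer \cite{LS} that locates the core curves in an iterated barycentric subdivision.

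We use none of these results, and no normal surface theory. We prove Theorem~\ref{Thm:Lens} directly, and deduce the other four theorems from it by Dehn filling and passing to covers. The one substantial theorem that we quote is the $G$-signature formula for isolated fixed points in dimension four.

Let $\saw{x}$ be the sawtooth function, which is $x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and is $0$ for $x\in\ZZ$. Given $p$ and $q$, set
\[ R(k)=\sum_{j=1}^k\saw{jq/p}. \]
Our central estimate is the following.

\begin{theorem}\label{Thm:Sawtooth}
If $L(p,q)$ has a triangulation with $t$ tetrahedra, then $|R(k)|\leq 11t$ for every $k\geq0$.
\end{theorem}

To prove it, we turn the triangulation into a closed 4-manifold with an action of a finite abelian group, having at most $20t$ orbits of 2-cells. A certain weighted average of its equivariant signatures is then at most $80t$ in absolute value. When the same average is computed from fixed points, one orbit contributes roughly $\pm 8R(k)$, and the others contribute at most $6t$ in total. An elementary choice of $k$ then leads to Theorem~\ref{Thm:Lens}.

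The idea of bounding $\Delta$ from below by signature defects is due to Cha \cite{Cha}, who used the Cheeger--Gromov $\rho$-invariant to show that $\Delta(L(p,1))$ grows linearly in $p$. For $L(p,q)$, that invariant is a multiple of a Dedekind sum, and so it reflects only the alternating sum of the $a_i$. Lim and Weinberger \cite{LW} gave linear bounds on Wall's $\rho$-invariant, with a constant proportional to the order of the group, and they noted that their methods do not give such bounds for the invariants of Atiyah, Patodi and Singer \cite{APS}. Up to scale and a bounded error, $R(k)$ is the Atiyah--Patodi--Singer invariant of a character of $\pi_1(L(p,q))$, although we will not need this. Comparing the eigenspace signatures of a branched cover with its Betti numbers is a classical technique; see Rokhlin \cite{Rokhlin}, Casson and Gordon \cite{CG} and Gilmer \cite{Gilmer}. Our contribution is a branched cover whose eigenspaces have dimension linear in $t$, independently of $p$, together with its application to complexity.

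The paper is organised as follows. Section~\ref{Sec:Signatures} collects what we need about signatures, and Section~\ref{Sec:Cover} constructs the 4-manifold. Section~\ref{Sec:Sawtooth} bounds the sums $R(k)$ above and below. Lens spaces are treated in Section~\ref{Sec:Lens}, products in Section~\ref{Sec:Products}, sol manifolds in Section~\ref{Sec:Sol}, and the remaining elliptic manifolds in Section~\ref{Sec:Prism}. In dimensions two and three, we pass freely between topological, PL and smooth structures.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signatures of group actions}\label{Sec:Signatures}

In this section, we recall three standard facts. Let a finite abelian group $G$ act smoothly on a closed oriented 4-manifold $Y$, preserving orientation. There is a $G$-invariant splitting $H^2(Y;\RR)=V^+\oplus V^-$, with the intersection form positive definite on $V^+$ and negative definite on $V^-$. For $g\in G$, one defines
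\[ \sign(g)=\tr(g|V^+)-\tr(g|V^-). \]
For a root of unity $z\neq1$, write
\[ c(z)=\frac{z+1}{z-1}, \qquad\text{so that}\qquad c(z^{-1})=-c(z). \]
The following case of the $G$-signature theorem is \cite[Theorem~6.27]{AB}. An elementary proof of the $G$-signature theorem in dimension four is given by Gordon \cite{Gordon}.

\begin{theorem}[Atiyah--Bott]\label{Thm:AB}
Suppose that $g$ has finitely many fixed points. At each fixed point $P$, identify the oriented tangent space with $\CC^2$ so that $g$ acts as $\diag(\alpha_P,\beta_P)$. Then $\sign(g)=\sum_P c(\alpha_P)c(\beta_P)$.
\end{theorem}

If the identification at $P$ reverses orientation, then the term for $P$ acquires a minus sign.

\begin{lemma}\label{Lem:Cells}
Suppose that $G$ permutes the cells of a cell structure on $Y$, with at most $m$ orbits of 2-cells. Then every character $\chi\colon G\to\CC^*$ satisfies
\[ \Big|\frac1{|G|}\sum_{g\in G}\chi(g)\sign(g)\Big|\leq m. \]
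\end{lemma}

\begin{proof}
The average is the difference between the multiplicities of $\overline\chi$ in $V^+\otimes\CC$ and in $V^-\otimes\CC$. Its absolute value is therefore at most the multiplicity of $\overline\chi$ in $H^2(Y;\CC)$, and hence at most its multiplicity in the cellular 2-cochains. These form a $\CC[G]$-module with at most $m$ generators, and $\overline\chi$ occurs once in $\CC[G]$.
\end{proof}

Let $C_d$ denote the group of $d$th roots of unity. For $k\geq1$, summing a geometric series gives
\begin{equation}\label{Eqn:Geometric}
(z^k-1)\,c(z)=1+2z+\dots+2z^{k-1}+z^k.
\end{equation}
This yields Eisenstein's formula for the sawtooth function.

\begin{lemma}\label{Lem:Eisenstein}
For all integers $d\geq1$ and $r$,
\[ \frac1d\sum_{z\in C_d\setminus\{1\}}z^r c(z)=-2\saw{r/d}. \]
\end{lemma}

\begin{proof}
We may assume that $0\leq r<d$. When $r=0$, the sum vanishes because $c(z^{-1})=-c(z)$. So when $r>0$, we may replace $z^rc(z)$ by $(z^r-1)c(z)$. By \eqref{Eqn:Geometric}, this is a polynomial with average $1$ over $C_d$ and value $2r$ at $z=1$. The left-hand side is therefore $1-2r/d$.
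\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branched covers from triangulations}\label{Sec:Cover}

This section contains the main construction. We regard $M=L(p,q)$ as the quotient of $S^3\subset\CC^2$ by $C_p$, where $z$ acts as $\diag(z,z^q)$. Let $G=C_p\times C_p\times C_p$. Call an element $(g_0,g_1,g_2)$ of $G$ \emph{generic} if $g_1\neq1$ and $g_2\neq1$.

\begin{proposition}\label{Prop:Cover}
Suppose that $M$ has a triangulation with $t$ tetrahedra. Then $G$ acts smoothly, preserving orientation, on a closed oriented 4-manifold $Y$ that has an invariant cell structure with at most $20t$ orbits of 2-cells. Moreover, the points that are fixed by some generic element form the following orbits:
\begin{enumerate}
\item one orbit with stabiliser $\{(z,z,z):z\in C_p\}$, where $(z,z,z)$ acts on the tangent space as $\diag(z,z^q)$;
\item at most $6t$ further orbits, each with a stabiliser of the form $1\times C_{d_1}\times C_{d_2}$, where $(1,g_1,g_2)$ acts on the tangent space as $\diag(\alpha_1(g_1),\alpha_2(g_2))$ for some automorphisms $\alpha_j$ of $C_{d_j}$.
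\end{enumerate}
The identifications of these tangent spaces with $\CC^2$ need not preserve orientation.
\end{proposition}

\begin{proof}
\emph{Step 1. A Heegaard diagram.}
Let $H_1$ be a regular neighbourhood of the 1-skeleton, let $H_2$ be the closure of its complement, and let $\Sigma=H_1\cap H_2$. Let $D_1\subset H_1$ consist of one meridian disc for each edge, and let $D_2$ be the intersection of $H_2$ with the 2-skeleton. Then $D_1$ has at most $6t$ discs, $D_2$ has $2t$ discs, and $D_j$ cuts $H_j$ into balls. The curves $\partial D_1$ and $\partial D_2$ cross at $6t$ points, three in each triangle. They cut $\Sigma$ into $4t$ hexagons, one at each corner of each tetrahedron.

\smallskip
\emph{Step 2. A 4-manifold bounded by four copies of $M$.}
Choose a smooth function $f\colon M\to\RR$, with $0$ as a regular value, such that $H_1=\{f\geq0\}$ and $H_2=\{f\leq0\}$. Define
\[ W=\{(m,x,y)\in M\times\RR^2 \;:\; x^2-y^2=f(m),\ |xy|\leq1\}. \]
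The equation defines a regular level set in $M\times\RR^2$, which is smooth and orientable. Since $(x+iy)^2=f(m)+2ixy$, the map $(m,x,y)\mapsto(m,|xy|)$ identifies the part of $W$ over each closed quadrant of $\RR^2$ with $M\times[0,1]$. So $W$ is a compact manifold, and $\partial W$ consists of one copy of $M$ over each open quadrant. (In other words, $W$ is the double cover of $M\times[-1,1]$ branched along $\Sigma\times\{0\}$. Covers of this kind were used to study involutions in \cite{HJ}.)

The hypersurface $Z_1=W\cap\{y=0\}$ is the double of $H_1$, and $Z_2=W\cap\{x=0\}$ is the double of $H_2$. They meet along $\Sigma$. Let $F_j\subset Z_j$ be the double of $D_j$. This is a union of disjoint 2-spheres, and it cuts $Z_j$ into punctured 3-spheres. The surfaces $F_1$ and $F_2$ meet exactly at the $6t$ crossings of the diagram.

Near $D_j$, choose a real coordinate $u_j$ on $M$ that is normal to $D_j$. Then $w_1=u_1+iy$ is a complex normal coordinate for $F_1$ in $W$, and $w_2=u_2+ix$ is one for $F_2$. At each crossing, $(w_1,w_2)$ is a chart for $W$.

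\smallskip
\emph{Step 3. Three homomorphisms.}
Projection to $M$ induces $\phi_0\colon H_1(W)\to H_1(M)=C_p$. Now $W\setminus F_1$ is the union of its two halves $\{y\geq0\}$ and $\{y\leq0\}$. Their intersection $Z_1\setminus F_1$ has simply connected components. By the Mayer--Vietoris sequence for $H^1(\,\cdot\,;C_p)$, any pair of classes on the two halves therefore extends over $W\setminus F_1$. So there is a homomorphism
\[ \phi_1\colon H_1(W\setminus F_1)\to C_p \]
that agrees with $\phi_0$ on $\{y\geq0\}$ and is trivial on $\{y\leq0\}$. In the same way, there is a homomorphism
\[ \phi_2\colon H_1(W\setminus F_2)\to C_p \]
that agrees with $\phi_0$ on $\{x\geq0\}$ and is trivial on $\{x\leq0\}$. Together they give
\[ \phi=(\phi_0,\phi_1,\phi_2)\colon H_1(W\setminus(F_1\cup F_2))\to G. \]

\smallskip
\emph{Step 4. The branched cover.}
A meridian of a sphere in $F_1$ bounds a disc in $W\setminus F_2$. Hence its image under $\phi$ generates a subgroup $1\times C_{d_1}\times1$, where $d_1$ depends on the sphere. Likewise, a meridian of a sphere in $F_2$ gives a subgroup $1\times1\times C_{d_2}$. Take the $G$-cover determined by $\phi$ and complete it to a branched cover $\widetilde W\to W$, using $w_j^{1/d_j}$ as a normal coordinate over $F_j$. The two meridians at a crossing map to different factors of $G$, so the local model there is
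\[ (z_1,z_2)\mapsto(w_1,w_2)=(z_1^{d_1},z_2^{d_2}). \]
Thus $\widetilde W$ is a smooth manifold. The action of $G$ on it is smooth, and preserves an orientation lifted from $W$.

The points over a crossing form one orbit, with stabiliser and tangential action as in (2). Every other point of $\widetilde W$ has stabiliser contained in $1\times C_p\times1$ or $1\times1\times C_p$, and so is fixed by no generic element.

\smallskip
\emph{Step 5. Capping off.}
On the four components of $\partial W$, the map $\phi$ restricts to the homomorphisms $C_p\to G$ that send $z$ to
\[ (z,z,z),\qquad(z,z,1),\qquad(z,1,z),\qquad(z,1,1). \]
All four are injective. So the inverse image of each component is $G\times_{C_p}S^3$, a disjoint union of 3-spheres. Attach $G\times_{C_p}B^4$ to it, where $z\in C_p$ acts on $B^4\subset\CC^2$ as $\diag(z,z^q)$. Let $Y$ be the resulting closed manifold. The action on the new balls is free away from their centres. The centres form four orbits, whose stabilisers are the images of the four homomorphisms. Only the first of these contains a generic element, and it gives the orbit in (1).

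\smallskip
\emph{Step 6. Counting cells.}
The space $Z=Z_1\cup Z_2$ consists of two copies of $H_1$ and two copies of $H_2$, glued along $\Sigma$. The Heegaard diagram gives it a cell structure. The 0-cells are the crossings, and the 1-cells are the arcs between them. The 2-cells are the hexagons and two copies of each disc of $D_1$ and $D_2$. The remaining balls are the 3-cells. The number of 2-cells is at most
\[ 4t+2(6t+2t)=20t. \]
Since $F_1$ and $F_2$ are subcomplexes, this structure lifts to the inverse image $\widetilde Z$ of $Z$, with one orbit of cells over each cell of $Z$. Over each open quadrant, $W$ is a copy of $M\times(0,1]$ that misses the branch locus. Hence each component of $Y\setminus\widetilde Z$ is a copy of $S^3\times(0,1]$ capped off with a ball. We take these components as the 4-cells.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
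\section{Sawtooth sums and continued fractions}\label{Sec:Sawtooth}

We first bound the sums $R(k)$ in terms of the triangulation, and then relate them to the continued fraction of $p/q$.

\begin{named}{Theorem~\ref{Thm:Sawtooth}}
If $L(p,q)$ has a triangulation with $t$ tetrahedra, then $|R(k)|\leq 11t$ for every $k\geq0$.
\end{named}

\begin{proof}
We may assume that $k\geq1$. Let $Y$ be given by Proposition~\ref{Prop:Cover}, and set
\[ \omega(g)=(g_1^{qk}-1)(g_2^{-qk}-1),\qquad I=\frac1{|G|}\sum_{g\in G}\omega(g)\sign(g). \]
As $\omega$ is a signed sum of four characters, Lemma~\ref{Lem:Cells} gives $|I|\leq80t$.

On the other hand, $\omega(g)$ vanishes unless $g$ is generic, and a generic element has finitely many fixed points. So Theorem~\ref{Thm:AB} expresses $I$ as a sum over the orbits listed in Proposition~\ref{Prop:Cover}. An orbit with stabiliser $J$ has $|G|/|J|$ points. Since $G$ is abelian, their tangent spaces are isomorphic as oriented representations of $J$. If $g\in J$ acts on them as $\diag(\alpha(g),\beta(g))$, then the orbit contributes
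\[ \pm\frac1{|J|}\sum_{g\in J\text{ generic}}\omega(g)\,c(\alpha(g))\,c(\beta(g)). \]

For an orbit of type (2), this splits as a sum over $g_1$ times a sum over $g_2$. After the substitution $z=\alpha_j(g_j)$, each of the two factors has the form
\[ \frac1d\sum_{z\in C_d\setminus\{1\}}(z^r-1)c(z) \]
for some integer $r$. By Lemma~\ref{Lem:Eisenstein}, this equals $-2\saw{r/d}$, which has absolute value at most $1$. These orbits therefore contribute at most $6t$ in absolute value.

For the orbit of type (1), we have $\omega(z,z,z)=-(z^{qk}-1)-(z^{-qk}-1)$. The two terms contribute equally, because $c(z)c(z^q)$ is unchanged when $z$ is inverted. So, up to sign, the contribution is
\begin{align*}
-\frac2p\sum_{z\in C_p\setminus\{1\}}(z^{qk}-1)c(z^q)c(z)
&=-\frac2p\sum_{z\in C_p\setminus\{1\}}\Big(1-z^{qk}+2\sum_{j=1}^k z^{qj}\Big)c(z)\\
&=8R(k)-4\saw{kq/p},
\end{align*}
by \eqref{Eqn:Geometric} and Lemma~\ref{Lem:Eisenstein}. We conclude that $8|R(k)|\leq80t+6t+2\leq88t$.
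\end{proof}

The next lemma is proved by Ostrowski's method \cite{Ostrowski} of dividing a sawtooth sum into blocks whose lengths are denominators of convergents.

\begin{lemma}\label{Lem:Ostrowski}
Suppose that $0<q<p$ are coprime and that $p/q=[a_0,\dots,a_n]$, with all $a_i>0$ and $a_n\geq2$. Then there are integers $k_0,k_1\geq0$ such that
\[ R(k_1)-R(k_0)\geq\frac1{16}\sum_{i=0}^n(a_i-3). \]
\end{lemma}

\begin{proof}
Let $r_{-1}=p$, $r_0=q$, \dots, $r_n=1$, $r_{n+1}=0$ be the remainders in the Euclidean algorithm, so that $a_ir_i=r_{i-1}-r_{i+1}$. Let $h_i/s_i=[0,a_0,\dots,a_{i-1}]$ be the convergents of $q/p$ in lowest terms, with $h_0/s_0=0/1$, and put $s_{-1}=0$. For $0\leq i\leq n$, we have the standard identities
\begin{equation}\label{Eqn:Convergents}
s_iq-h_ip=(-1)^ir_i,\qquad s_ir_{i-1}+s_{i-1}r_i=p.
\end{equation}
Set $b_i=\lfloor a_i/4\rfloor$, and define
\[ k_i=b_is_i+b_{i+2}s_{i+2}+\cdots,\qquad \theta_i=(b_ir_i+b_{i+2}r_{i+2}+\cdots)/p, \]
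where terms with index greater than $n$ are omitted. The inequalities $4b_jr_j\leq r_{j-1}-r_{j+1}$ telescope to give $\theta_i\leq r_{i-1}/(4p)$. By \eqref{Eqn:Convergents}, it follows that $\theta_i\leq1/(4s_i)$.

Fix $i$ with $0\leq i\leq n$, and let $\epsilon=(-1)^i$. For $1\leq m\leq b_is_i$, the first identity in \eqref{Eqn:Convergents} gives
\[ \epsilon(k_{i+2}+m)\frac qp\equiv\frac{\epsilon mh_i}{s_i}+\eta_m \pmod 1,
\qquad\text{where}\quad \eta_m=\theta_{i+2}+\frac{mr_i}{ps_i}. \]
Here $0<\eta_m\leq\theta_i\leq1/(4s_i)$. So the sawtooth function takes the value $x_m-\frac12+\eta_m$ at this point, where $x_m$ is the fractional part of $\epsilon mh_i/s_i$. As $m$ varies, $x_m$ takes each of the values $0,1/s_i,\dots,(s_i-1)/s_i$ exactly $b_i$ times. Since the sawtooth function is odd, summing over $m$ gives
\[ (-1)^i\big(R(k_i)-R(k_{i+2})\big)=-\frac{b_i}2+\sum_{m=1}^{b_is_i}\eta_m\leq-\frac{b_i}4. \]
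Adding these inequalities for $0\leq i\leq n$, we obtain $R(k_0)-R(k_1)\leq-\frac14\sum b_i$. Finally, $b_i\geq(a_i-3)/4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complexity of lens spaces}\label{Sec:Lens}

It remains only to control the length of the continued fraction. For this, a crude form of the homological bound of Matveev and Pervova \cite{MP} is enough.

\begin{named}{Theorem~\ref{Thm:Lens}}
Suppose that $0<q<p$ are coprime and that $p/q=[a_0,\dots,a_n]$, with all $a_i>0$. Then
\[ \frac{1}{400}\sum_{i=0}^n a_i \leq \Delta(L(p,q)) \leq \sum_{i=0}^n a_i. \]
\end{named}

\begin{proof}
When $p>3$, the layered triangulation of $L(p,q)$ has $(\sum a_i)-3$ tetrahedra; see \cite[Section~6]{JR} or \cite[Section~2.3.3]{Matveev}. When $p\leq3$, we have $\sum a_i=p$, and the usual description of $L(p,q)$ as a quotient of a bipyramid uses $p$ tetrahedra. This proves the upper bound.

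For the lower bound, take a triangulation with $t$ tetrahedra. We may assume that $a_n\geq2$, since absorbing a final $1$ into the previous term does not change $\sum a_i$. Theorem~\ref{Thm:Sawtooth} and Lemma~\ref{Lem:Ostrowski} give
\[ \sum_{i=0}^n(a_i-3)\leq16\cdot22t=352t. \]

The group $H_1(L(p,q))$ is generated by the edges outside a maximal tree, with one relation of length at most $3$ for each of the $2t$ triangles. Since the group has order $p$, some maximal minor of the relation matrix is a non-zero multiple of $p$. Hadamard's inequality then gives $p\leq3^{2t}$. On the other hand, the Euclidean remainders satisfy $r_n=1$, $r_{n-1}\geq2$ and $r_{i-1}\geq r_i+r_{i+1}$. Hence $p\geq\varphi^{n+1}$, where $\varphi$ is the golden ratio. As $\varphi^5>9$, we deduce that $n+1\leq5t$. Therefore $\sum a_i\leq352t+15t\leq400t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
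\section{The complexity of products}\label{Sec:Products}

In this section, we restate Theorem~\ref{Thm:Lens} in terms of slopes on a torus, and apply it to $T^2\times[0,1]$.

\subsection{The Farey tessellation}
Identify the slopes on $T^2$ with the points $\QQ\cup\{\infty\}$ on the boundary of the upper half-plane. The three edges of a 1-vertex triangulation of $T^2$ have slopes that span an ideal triangle. This is a bijection from isotopy classes of 1-vertex triangulations to the triangles of the Farey tessellation, under which a 2-2 Pachner move corresponds to crossing an edge. So $d(\calT_0,\calT_1)$ is distance in the dual tree, the \emph{Farey tree}.

We use the classical description of continued fractions by cutting sequences \cite{Series}. A geodesic ray from the imaginary axis to a positive number $[a_0,a_1,\dots]$ passes through $a_0$ triangles turning one way, then $a_1$ triangles turning the other way, and so on. If the number is rational, the ray meets the interiors of exactly $\sum a_i$ triangles.

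\begin{definition}
For slopes $\mu$ and $\mu'$, let $N(\mu,\mu')$ be the number of Farey triangles whose interiors meet the geodesic from $\mu$ to $\mu'$. Let $X(\mu,\mu')$ be obtained from $T^2\times[0,1]$ by Dehn filling one boundary torus along $\mu$ and the other along $\mu'$.
\end{definition}

\begin{corollary}\label{Cor:Slopes}
Any two distinct slopes satisfy $N(\mu,\mu')\leq400\,\Delta(X(\mu,\mu'))$.
\end{corollary}

\begin{proof}
We may assume that $N(\mu,\mu')>0$. After a change of basis, $\mu=\infty$ and $\mu'=q/p$ with $0<q<p$, so that $X(\mu,\mu')=L(p,q)$. The geodesic from $\infty$ to $q/p$ passes through the same triangles as a ray from the imaginary axis to $q/p$. If $p/q=[a_0,\dots,a_n]$, then $q/p=[0,a_0,\dots,a_n]$, and so $N(\mu,\mu')=\sum a_i$. Now apply Theorem~\ref{Thm:Lens}.
\end{proof}

\subsection{Layering and filling}
We will use three standard operations on a triangulated 3-manifold with a torus boundary component. See \cite{JR} for the first two.

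\emph{Layering.} If the torus has a 1-vertex triangulation, then any 2-2 Pachner move on it is realised by attaching one tetrahedron.

\emph{Filling.} If the torus has a 1-vertex triangulation, then Dehn filling along any of its edges is realised by attaching three tetrahedra. Indeed, the one-tetrahedron solid torus has boundary edges that meet the meridian $(1,2,3)$ times. Layering changes these numbers to $(1,1,2)$ and then to $(0,1,1)$, at which point the meridian is an edge.

\emph{Adding a collar.} Any triangulation of the torus can be changed to any other by attaching a triangulated copy of $T^2\times[0,1]$. To build one, isotope the two triangulations so that they have a common subdivision, and place this on $T^2\times\{\frac12\}$. Then cone the product cells on either side, in order of dimension. We will not need a bound on the number of tetrahedra used.

\begin{named}{Theorem~\ref{Thm:Product}}
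Any two 1-vertex triangulations $\calT_0$ and $\calT_1$ of the torus satisfy
\[ d(\calT_0,\calT_1)/2800\leq\Delta(\calT_0,\calT_1)\leq d(\calT_0,\calT_1)+6. \]
\end{named}

\begin{proof}
Divide a cube into six tetrahedra around a long diagonal, and identify opposite vertical faces by translations. This triangulates $T^2\times[0,1]$ with the same 1-vertex triangulation at both ends, which we may take to be $\calT_0$. Layering $d(\calT_0,\calT_1)$ times gives the upper bound.

For the lower bound, we may assume that $\calT_0$ and $\calT_1$ correspond to different Farey triangles. Let $\mu_i$ be the vertex of the triangle $\calT_i$ opposite the side that faces $\calT_{1-i}$. The geodesic from $\mu_0$ to $\mu_1$ crosses every Farey edge that separates the two triangles, and so $N(\mu_0,\mu_1)\geq d(\calT_0,\calT_1)$. Since $\mu_i$ is the slope of an edge of $\calT_i$, filling both ends triangulates $X(\mu_0,\mu_1)$ with $\Delta(\calT_0,\calT_1)+6$ tetrahedra. By Corollary~\ref{Cor:Slopes},
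\begin{equation}\label{Eqn:Product}
d(\calT_0,\calT_1)\leq400\,(\Delta(\calT_0,\calT_1)+6).
\end{equation}
As $\Delta(\calT_0,\calT_1)\geq1$, the right-hand side is at most $2800\,\Delta(\calT_0,\calT_1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complexity of sol manifolds}\label{Sec:Sol}

Cutting a triangulated torus bundle along a fibre may require many extra tetrahedra. However, in a cyclic cover of large degree this cost is paid only once, and so it becomes negligible.

\begin{named}{Theorem~\ref{Thm:Sol}}
Every sol manifold $M_A$ satisfies
\[ \ell(\overline A)/800\leq\Delta(M_A)\leq \ell(\overline A)/2+6. \]
\end{named}

\begin{proof}
The Farey tree, with each edge divided in two, is the Bass--Serre tree of $\PSL(2,\ZZ)=\ZZ_2*\ZZ_3$. An element of infinite order translates an axis in the Bass--Serre tree by its cyclically reduced length \cite{Serre}. So $A$ translates an axis in the Farey tree by $\tau=\ell(\overline A)/2$. Choose a vertex $\calT_0$ on this axis. Then $d(\calT_0,A^m\calT_0)=|m|\tau$ for every integer $m$.

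By Theorem~\ref{Thm:Product}, $\Delta(\calT_0,A\calT_0)\leq\tau+6$. Gluing the two ends of the product using $A$ gives the upper bound.

Now take a triangulation of $M_A$ with $t$ tetrahedra, and lift it to the infinite cyclic cover $T^2\times\RR$. Let $h$ generate the covering group, and let $F$ be a lift of a PL fibre. Subdivide the finitely many tetrahedra that meet $F$ so that $F$ becomes a subcomplex, and extend this subdivision over the neighbouring simplices by coning. Only finitely many tetrahedra are altered. So for all large $m$, we can perform both this subdivision and its translate by $h^m$.

The region between $F$ and $h^mF$ is then a triangulated copy of $T^2\times[0,1]$. It is a fundamental domain for $h^m$, and so it contains at most $mt$ unaltered tetrahedra. Add a fixed collar along $F$ that changes its triangulation to $\calT_0$, and add a copy of this collar along $h^mF$, attached via $h^m$. The two ends are now triangulated by $\calT_0$ and $A^{\pm m}\calT_0$. The number of tetrahedra is at most $mt+\kappa$, where $\kappa$ does not depend on $m$. By \eqref{Eqn:Product},
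\[ m\tau\leq400\,(mt+\kappa+6). \]
Dividing by $m$ and letting $m\to\infty$, we obtain $\tau\leq400t$.
\end{proof}

\begin{corollary}\label{Cor:SolCF}
Let $M_A$ be a sol manifold, and write $\overline A=B^n$, where $n\geq1$ and $B\in\PSL(2,\ZZ)$ is not a proper power. Let $\xi\in\RR$ be a fixed point of the M\"obius transformation $\overline A$, and let $(a_r,\dots,a_s)$ be the shortest period of even length in the continued fraction of $\xi$. Then
\[ \frac n{400}\sum_{i=r}^sa_i\leq\Delta(M_A)\leq6+n\sum_{i=r}^sa_i. \]
\end{corollary}

\begin{proof}
The axis of $A$ in the Farey tree has $\xi$ as an endpoint. Its sequence of left and right turns is periodic, and eventually agrees with the cutting sequence of $\xi$. So its least period is $\sum_{i=r}^sa_i$. The group $\PSL(2,\ZZ)$ preserves turns and acts simply transitively on the directed edges of the tree. Hence the elements that translate along this axis form a cyclic group, whose generators translate by the least period. As $B$ lies in this group and is not a proper power, it is a generator. Thus $\ell(\overline A)/2=n\sum_{i=r}^sa_i$, and Theorem~\ref{Thm:Sol} applies.
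\end{proof}

\begin{remark}
In \cite[Theorem~1.5]{LP}, the period is taken from $\sqrt{(\tr A)^2-4}$ instead of $\xi$. These numbers generate the same field, but their periods can differ, and the change is necessary. For example, if $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^n$, then $\Delta(M_A)\leq2n+6$. But the period of an irrational square root $\sqrt D$ of an integer contains the term $2\lfloor\sqrt D\rfloor$, and for $D=(\tr A)^2-4$ this grows exponentially with $n$.
\end{remark}

\begin{remark}
We also recover \cite[Theorem~1.9]{LP}. By the \v{S}varc--Milnor lemma, the Farey tree is equivariantly quasi-isometric both to $\SL(2,\ZZ)$ and to the thick part of the Teichm\"uller space of the torus. In either space, the stable translation length of $A$ is therefore comparable to $\tau$. The ordinary translation length is at least the stable one, and is at most a fixed linear function of $\tau$. Since $\tau\geq1$, all these quantities are comparable to $\Delta(M_A)$.
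\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prism and Platonic manifolds}\label{Sec:Prism}

Each remaining elliptic manifold has a lens space as a cover of degree at most $60$. We follow \cite{LP} in exploiting this. Note that if $\widetilde M\to M$ is a cover of degree $D$, then $\Delta(\widetilde M)\leq D\,\Delta(M)$, because triangulations lift.

\begin{named}{Theorem~\ref{Thm:Prism}}
There is a universal constant $K$ with the following property. If $p,q>0$ are coprime and $p/q=[a_0,\dots,a_n]$, with $a_i>0$ for $i>0$, then
\[ \frac{1}{400}\sum_{i=0}^n a_i \leq \Delta(P(p,q)) \leq K\sum_{i=0}^n a_i. \]
\end{named}

\begin{proof}
Let $s=\sum a_i$, so that $s\geq1$. Fix a triangulation of $Q$ whose boundary is the 1-vertex triangulation with slopes $0$, $1$ and $\infty$, and suppose that it has $\kappa$ tetrahedra. After layering $s-1$ times, $p/q$ is the slope of a boundary edge. Filling then gives $\Delta(P(p,q))\leq\kappa+s+2\leq(\kappa+3)s$.

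The orientation cover of the Klein bottle induces a double cover $T^2\times[0,1]\to Q$. Each boundary torus maps homeomorphically to $\partial Q$. The two maps differ by the covering involution of $T^2$, which preserves $\tilde\lambda$ and reverses $\tilde\mu$. Hence $X(p/q,-p/q)$ is a double cover of $P(p,q)$. The imaginary axis divides the geodesic from $-p/q$ to $p/q$ into two rays, which are mirror images and each pass through $s$ triangles. By Corollary~\ref{Cor:Slopes}, $2s\leq400\cdot2\,\Delta(P(p,q))$.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Platonic}}
There is a universal constant $K'$ such that every Platonic manifold $M$ with Euler number $e$ satisfies $|e|/400\leq\Delta(M)\leq K'|e|$.
\end{named}

\begin{proof}
The base orbifold has universal cover $S^2$, of degree $D\in\{12,24,60\}$. Pulling back the Seifert fibration gives a cover $\widetilde M\to M$ of degree $D$. This is a circle bundle over $S^2$, and it has Euler number $De$ by \cite[Theorem~3.6]{Scott}. Since $\pi_1(M)$ is finite, the integer $De$ is non-zero. So $|e|\geq1/60$, and $\widetilde M=L(D|e|,1)$. Theorem~\ref{Thm:Lens} gives
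\[ D|e|\leq400\,\Delta(\widetilde M)\leq400D\,\Delta(M), \]
where the first inequality is trivial if $D|e|=1$. This is the lower bound.

For the upper bound, normalise the Seifert invariants of the three singular fibres to lie strictly between $0$ and $1$. There are only finitely many possibilities for them. So $M$ is obtained from one of finitely many manifolds, each with a single framed boundary torus, by Dehn filling along an integral slope $b$ with $|b|\leq|e|+3$. Triangulate each of these manifolds so that its boundary is the 1-vertex triangulation with slopes $0$, $1$ and $\infty$, and let $\kappa$ be the largest number of tetrahedra used. Layering at most $|b|$ times and then filling gives $\Delta(M)\leq\kappa+|e|+6$. As $|e|\geq1/60$, this is at most a universal multiple of $|e|$.
\end{proof}

\end{document}
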